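\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lxr}{\langle\xi\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Qi}{Q_{\mathrm{in}}}
\newcommand{\Qo}{Q_{\mathrm{out}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Spectral bounds for the loss of regularity]{Spectral bounds for the
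loss of regularity of weakly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L80; Secondary: 35L45, 35S10}
\keywords{Weakly hyperbolic systems, variable multiplicities, loss of
regularity, symmetrizers}

\begin{document}

\begin{abstract}
For symmetrizable first-order systems whose principal part vanishes like $t^l$
at $t=0$, Dreher and Witt bounded the loss of regularity by means of a
numerical range. Under the same hypotheses we show that their exponent can be
lowered, up to an arbitrarily small error, to its arithmetic mean with a
spectral exponent. The spectral exponent is characterized, for every system, by
an energy inequality. The mean is attained at a conical crossing of
characteristic roots, where the true loss is half of the earlier bound. Better
weights in the mean, again optimal, are obtained if the dependence of the
principal part on $x$ degenerates at $t=0$.
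\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the number of derivatives lost in the Cauchy
problem
\begin{equation}\label{syst}
 D_tU=A(t,x,D_x)U+F\quad\text{on }(0,T)\times\R^n,\qquad U(0)=U_0,
\end{equation}
for the $N\times N$ systems introduced by \textsc{Dreher--Witt} \cite{DW}. Fix
an integer $l\ge1$ and put
\[
 \beta=\frac1{l+1},\qquad \lambda(t)=t^l,\qquad \Lambda(t)=\beta t^{l+1},\qquad
 \tau=t+\lxr^{-\beta},\qquad r=\tau^{l+1}\lxr\ge1 .
\]
Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on
$[1,\infty)$. The symbol of $A$ is
\begin{equation}\label{formA}
 A=\chi(\Lambda(t)\lxr)\bigl(t^l|\xi|A_0(t,x,\xi)-ilt^{-1}A_1(x,\xi)\bigr)
 +A_2(t,x,\xi),
\end{equation}
where $A_0\in C^\infty([0,T],S^{(0)})$, $A_1\in S^{(0)}$, and
\[
 |\partial_t^j\partial_x^\alpha\partial_\xi^\kappa A_2|
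 \le C_{j\alpha\kappa}(1+\tau^{-1}r^{-1})\,\tau^{-j}\lxr^{-|\kappa|}.
\]
Here $S^{(0)}$ consists of the functions homogeneous of degree $0$ in $\xi$
with all derivatives bounded on $|\xi|=1$. Before quantization they are tacitly
made smooth in $|\xi|<1$. A smooth dependence of $A_1$ on $t$ can be absorbed
into $A_2$. We always assume that the system is symmetrizable: there is an
$M_0\in C^\infty([0,T],S^{(0)})$ with $\inf|\det M_0|>0$ such that
$\hat A_0=M_0A_0M_0^{-1}$ is Hermitian.

Let $\delta\in S^{(0)}$ be real and suppose that, for some matrix
$M_1\in S^{(0)}$,
\begin{equation}\label{num}
 \Re\bigl(M_0A_1M_0^{-1}+[M_1M_0^{-1},\hat A_0]\bigr)\big|_{t=0}
 \le\delta(x,\xi),
\end{equation}
where $\Re X=(X+X^*)/2$. Throughout, $\gamma=\gamma(x)$ is a real function,
bounded with all its derivatives. By \cite[Theorem 1.1]{DW}, if
$\gamma\ge\delta$ and $s\ge0$, then \eqref{syst} is well-posed in the space
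$H^{s,\gamma;\lambda}$ recalled in Section~\ref{spaces}, and
\begin{equation}\label{EE}
 \|U\|_{H^{s,\gamma;\lambda}}\le C\bigl(\|U_0\|_{H^{s+\beta l\gamma(x)}}
 +\|F\|_{H^{s,\gamma;\lambda}}\bigr).
\end{equation}
This space agrees with $H^s$ away from $t=0$, so at most $\beta l\gamma$
derivatives are lost.

Condition \eqref{num} restricts a numerical range, whereas growth in a Fuchsian
ordinary differential equation is governed by a spectrum. An example shows that
the true loss may be given by neither. Let $n=N=2$, let $\sigma_j$ be the Pauli
matrices, and for $c>0$ and an integer $m\ge0$ let
\begin{equation}\label{dirac}
 A=t^l\bigl(\sigma_1\xi_1-t^m\tanh(x_1)\,\sigma_2\xi_2\bigr)
 -ilt^{-1}\chi(\Lambda(t)\lxr)\,c\,(\sigma_3+i\sigma_1).
\end{equation}
Whatever $M_0$ and $M_1$ are, \eqref{num} forces $\delta\ge c$ at
$x_1=\xi_1=0$. On the other hand, $A_1$ is nilpotent, and its compressions to
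the one-dimensional eigenspaces of $A_0$ are purely imaginary. This suggests
that nothing is lost. We shall see that, for $m=0$, the loss is exactly
$\beta lc/2$.

The dependence of the loss on lower-order terms goes back to \textsc{Qi}
\cite{Qi}; see also \textsc{Taniguchi--Tozaki} \cite{TT} and
\textsc{Amano--Nakamura} \cite{AN} for scalar equations. In the sequel
\cite{DW2} to \cite{DW}, the estimates of \cite{DW} are shown to be sharp for a
wide range of examples. More recently, \textsc{Sabitbek--Shao} \cite{SS}
obtained asymptotics, scattering, and the precise loss for more singular
systems, provided that the coefficients do not depend on $x$ and the leading
part can be suitably diagonalized. For $x$-dependent coefficients and roots of
variable multiplicity, we know of no bound better than \eqref{num}.

To state our result, let $m\ge0$ be an integer such that
$\partial_t^j\nabla_xA_0|_{t=0}=0$ for $j<m$, and put
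\[
 \theta=\frac{l+1}{2l+2+m}.
\]
\emph{The choice $m=0$, $\theta=1/2$ is always possible.} With
$(\ad H)X=[H,X]$, set
\[
 H(t,x,\xi)=l^{-1}t^{l+1}|\xi|A_0(t,x,\xi),\qquad
 R(t,x,\xi)=(1-i\ad H)^{-1}.
\]
The map $R$ is uniformly bounded because $A_0$ is symmetrizable.

\begin{definition}\label{stat}
A sequence $(t_k,x_k,\xi_k)$ with $|\xi_k|\to\infty$ is \emph{stationary} if
\begin{enumerate}
\item[(i)] $t_k^{l+1}|\xi_k|\to\infty$, and $t_k\le|\xi_k|^{-\beta\rho}$ for
some fixed $\rho>\theta$;
\item[(ii)] $\sup_{1\le u\le L}\|R(ut_k,x_k,\xi_k)-R(t_k,x_k,\xi_k)\|\to0$ for
every $L>1$;
\item[(iii)] $A_1(x_k,\xi_k)\to B$, and
$H(t_k,x_k,\xi_k)=\sum_jc_{jk}P_{jk}+K_k$, where the $P_{jk}$ are complementary
spectral projections of this matrix, the $c_{jk}$ are real,
$|c_{ik}-c_{jk}|\to\infty$ for $i\ne j$, $P_{jk}\to P_j$, and $K_k\to K$.
\end{enumerate}
Its \emph{limit matrix} is $G=\sum_jP_jBP_j+iK$.
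\end{definition}

Condition (iii) can always be achieved along a subsequence, by grouping the
eigenvalues that stay at bounded distance. The matrix $K$ is determined up to a
real combination of the $P_j$, which does not affect the real parts of the
eigenvalues of $G$. Let $\sa(G)$ be the largest of these real parts. Our
spectral condition on a real function $\nu\in S^{(0)}$ is
\begin{equation}\label{spec}
 \sa(G)\le\liminf_{k\to\infty}\nu(x_k,\xi_k)
 \quad\text{for every stationary sequence.}
\end{equation}
It does not involve the symmetrizer, and it always holds for $\nu=\delta$
(Lemma~\ref{limit}).

\begin{theorem}\label{main}
Let $\delta$ satisfy \eqref{num}, let $\nu\le\delta$ satisfy \eqref{spec}, and
let $s\ge0$.

\textup{(a)} Suppose that, for some $\ve>0$,
\begin{equation}\label{mean}
 \gamma\ge(1-\theta)\nu+\theta\delta+\ve .
\end{equation}
Then, for $U_0\in H^{s+\beta l\gamma(x)}$ and $F=0$, problem \eqref{syst} has a
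unique solution $U\in H^{s,\gamma;\lambda}$, and \eqref{EE} holds.

\textup{(b)} If in addition $\gamma\ge\delta-\frac1{2l}+\ve$, the same is true
for all $F\in H^{s,\gamma;\lambda}$.

\textup{(c)} The constants $\theta$ and $\frac1{2l}$ are optimal for all $l$
and $m$. Namely, for \eqref{dirac} one can take $\nu=0$ and $\delta=c$. If
$\gamma$ is constant, then \eqref{EE} for $F=0$ implies $\gamma\ge\theta c$,
and \eqref{EE} for $U_0=0$ implies $\gamma\ge c-\frac1{2l}$.
\end{theorem}

Behind this lies an energy inequality whose weight changes its slope at the
time $t=\lxr^{-\beta\rho}$, inside the usual hyperbolic zone. For
$\theta<\rho<1$ and $s\in\R$, put
\begin{equation}\label{weight}
 \tau_\rho=t+\lxr^{-\beta\rho},\qquad
 w_{s,\nu,\delta}=\lxr^s\,\tau^{-l\nu}\,\tau_\rho^{-l(\delta-\nu)},
\end{equation}
and let $\|\cdot\|_{w(t)}$ be the Sobolev norm with weight $w(t,x,\xi)$.

\begin{theorem}\label{energy}
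Let $\delta$ satisfy \eqref{num}, let $\nu\in S^{(0)}$ be real, and let
$s\in\R$. Then \eqref{spec} holds if and only if, for all $\ve>0$ and
$\rho\in(\theta,1)$, there is a $C$ such that, with
$w=w_{s,\nu+\ve,\delta+\ve}$,
\begin{equation}\label{EI}
 \|U(t')\|_{w(t')}\le C\|U(t)\|_{w(t)}
 +C\Bigl|\int_t^{t'}\|(D_t-A)U(t'')\|_{w(t'')}\,dt''\Bigr|
\end{equation}
for all $0\le t\le t'\le T$ and $U\in C^1([0,T],H^\infty)$.
\end{theorem}

\begin{remark}
(a) For $\nu=\delta$, Theorem~\ref{main} reproduces the bound of \cite{DW} up
to $\ve$. Wherever $\nu<\delta$, both thresholds are strictly below $\delta$.

(b) We do not treat the endpoint $\ve=0$, and we do not claim that
\eqref{mean} is attained by each individual system. It is attained by
\eqref{dirac} and, after optimizing $M_0$, by all systems with roots of
constant multiplicity (Corollary~\ref{const}).
\end{remark}

Sections~\ref{symbols} and~\ref{spaces} contain the calculus and the norms. In
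Section~\ref{systems} we prove Theorem~\ref{energy} and
Theorem~\ref{main}~(a),~(b). The main observation is that $R$ is essentially a
rational function of $t$ of bounded degree. However the roots cross, it can
therefore change only on a bounded number of time scales. For late times we use
the symmetrizer of \cite{DW}. For early times we use a Lyapunov function of the
system with frozen $(x,\xi)$. Symmetrizers built from Lyapunov functions occur,
in a Gevrey setting, in \textsc{Colombini--Nishitani--Rauch} \cite{CNR}, and
\textsc{Texier} \cite{Te} used the frozen flow to replace numerical ranges by
spectra for operators of order zero. The compression $\sum P_jBP_j$ is familiar
from adiabatic and strong-coupling limits, see \cite{BF}.
Section~\ref{appl} contains applications and the proof of
Theorem~\ref{main}~(c), which uses the zero mode of \textsc{Jackiw--Rebbi}
\cite{JR}. Two proofs are postponed to the appendix.

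\section{Symbol classes}\label{symbols}

\subsection{The classes $S(v)$}

Fix $\rho\in(\theta,1)$. The inequality $\rho>\theta$ is exactly what allows us
to choose $d$ with
\begin{equation}\label{d}
 \max\{0,\,1-\beta\rho(l+1+m)\}<d<\rho .
\end{equation}
Let $v(t,x,\xi)$ satisfy $\lxr^{-C}\lesssim v\lesssim\lxr^C$. We write
$p\in S(v)$ if
\[
 |\partial_x^\alpha\partial_\xi^\kappa p|\le
 C_{\alpha\kappa}\,v\,\lxr^{d|\alpha|-\rho|\kappa|}.
\]
Here $t\in[0,T]$ is a parameter, and all statements are uniform in $t$. We
write $p\circ q$ and $p^\dagger$ for the symbols of $\Op(p)\Op(q)$ and
$\Op(p)^*$. Norms of functions without a subscript are $L^2$ norms.

\begin{lemma}\label{calc}
\textup{(a)} If $p\in S(v)$ and $q\in S(v')$, then
$p\circ q-pq\in S(vv'\lxr^{d-\rho})$ and $p^\dagger-p^*\in S(v\lxr^{d-\rho})$.
Operators with symbols in $S(1)$ are bounded on $L^2$.

\textup{(b)} A scalar $p\in S(v)$ with $|p|\gtrsim v$ has a parametrix with
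symbol in $S(1/v)$.

\textup{(c)} If $p\in S(v)$ and $\Re p\gtrsim v$, then
$\Re(\Op(p)u,u)\ge-C\|u\|_{H^{-1}}^2$.
\end{lemma}

\begin{proof}
All these symbols are bounded in some class $S^J_{\rho,d}$, with $d<\rho$. The
usual expansions \cite[Chap.~II]{Ta} thus hold with remainders of arbitrarily
low order, which belong to any prescribed $S(v)$. It remains to estimate
finitely many terms pointwise. This proves (a), and an asymptotic Neumann series
gives (b). For (c), start from $q_0=(\Re p)^{1/2}\in S(v^{1/2})$ and remove
each successive Hermitian error $e$ by solving $q_0X+Xq_0=e$. After finitely
many steps, $\Re\Op(p)=\Op(q)^*\Op(q)$ modulo an operator of order $-2$.
\end{proof}

Put $a=iA$, so that the system reads $\partial_tU=\Op(a)U+iF$. We have
$t\asymp\tau$ on the support of $\chi(\Lambda\lxr)$, and $r\asymp1$ on that of
$1-\chi(\Lambda\lxr)$. Hence
\begin{equation}\label{aest}
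 |\partial_t^j\partial_x^\alpha\partial_\xi^\kappa a|\lesssim
 \tau^{-j}\lxr^{-|\kappa|}\cdot
 \begin{cases}\tau^l\lxr&\text{for all }\alpha,\\
 \tau^{l+m}\lxr+\tau^{-1}&\text{for }\alpha\ne0.\end{cases}
\end{equation}
Since $t/\tau=1-r^{-\beta}$, we also have
\begin{equation}\label{aform}
 a=it^l|\xi|A_0+l\tau^{-1}A_1\mod S(1+\tau^{-1}r^{-\beta}).
\end{equation}

\subsection{Limit matrices}

In Definition~\ref{stat}, $\ad H$ acts on the block $P_{ik}XP_{jk}$ as
$c_{ik}-c_{jk}+\ad K_k$. Therefore
\begin{equation}\label{Rlim}
 R(t_k,x_k,\xi_k)\to R_\infty=(1-i\ad K)^{-1}E,\qquad EX=\sum_jP_jXP_j .
\end{equation}

\begin{lemma}\label{limit}
\textup{(a)} If $\delta$ satisfies \eqref{num}, then $\nu=\delta$ satisfies
\eqref{spec}.

\textup{(b)} There is a $C$ such that
$\|e^{\pm yG}\|\le C(1+y)^{N-1}e^{y\sa(\pm G)}$ for all $y\ge0$ and all limit
matrices $G$.

\textup{(c)} If $A_0$ does not depend on $t$, one can take $K=0$ in every limit
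matrix.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $M_0$, $M_1$, and $A_0$ converge, and
conjugate by $\lim M_0$. Then the $P_j$ are orthogonal and $K$ is Hermitian, so
$\Re G=E(\Re B)$.

(a) By (i) and (iii), $\lim A_0$ is a linear combination of the $P_j$. So $E$
annihilates the limit of the commutator in \eqref{num}. As $E$ preserves
inequalities, $\Re G\le\liminf\delta(x_k,\xi_k)$, provided that the subsequence
was chosen to realize this lower limit.

(b) Make $G$ upper triangular by a unitary change of basis. Its strictly upper
part is twice that of $\Re G$, hence bounded independently of $K$. The Duhamel
series of $e^{\pm yG}$ with respect to this part has at most $N$ nonzero terms.

(c) Now $R(ut_k,x_k,\xi_k)\to(1-iu^{l+1}\ad K)^{-1}E$. By (ii), $K$ commutes
with all block-diagonal matrices, so it is a real combination of the $P_j$.
\end{proof}

\section{Function spaces}\label{spaces}

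A \emph{weight} is a function $w$ of the form \eqref{weight} with arbitrary
real $\nu,\delta\in S^{(0)}$. With $\ell=1+|\log\tau|\lesssim1+\log\lxr$, it
satisfies
\begin{equation}\label{west}
 |\partial_x^\alpha\partial_\xi^\kappa w|\lesssim
 w\,\ell^{|\alpha|+|\kappa|}\lxr^{-|\kappa|}.
\end{equation}
In particular $w\in S(w)$. We set
\[
 \|u\|_{w(t)}=\|w(t,x,D_x)u\|+\|u\|_{H^{-J}},
\]
with $J$ so large that $w\gtrsim\lxr^{1-J}$. By Lemma~\ref{calc}~(a),~(b),
different choices of $J$ give uniformly equivalent norms, and
\begin{equation}\label{map}
 \|\Op(p)u\|_{w'(t)}\lesssim\|u\|_{w(t)}\qquad\text{for }p\in S(w/w').
\end{equation}

The functions $g$ and $h$ of \cite{DW} are comparable to $\tau^l\lxr$ and
$\tau^{-1}$. For integers $s\ge0$, the space $H^{s,\gamma;\lambda}$ of
\cite[Definition 3.1]{DW} is therefore normed by
\begin{equation}\label{norm}
 \|U\|^2_{H^{s,\gamma;\lambda}}=\sum_{j=0}^s\int_0^T\|D_t^jU\|_{v_j(t)}^2\,dt,
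 \qquad v_j=\lxr^{s-j}\tau^{-l(\gamma+j)} .
\end{equation}
These spaces form a complex interpolation scale in $s\ge0$, and smooth
compactly supported functions are dense \cite[Proposition 3.5]{DW}. The norm of
$H^{s+\beta l\gamma(x)}$ is $\|\cdot\|_{v_0(0)}$.

\begin{lemma}\label{conj}
For each weight $w$ there is a $b\in a+\partial_t\log w+S(1)$ such that
\[
 \Op(\partial_tw)+\Op(w)\Op(a)=\Op(b)\Op(w)+\mathcal R
\]
with $\mathcal R$ uniformly smoothing. If the exponents of $w$ are constant,
one can take $\mathcal R=0$.
\end{lemma}

\begin{proof}
By \eqref{aest} and \eqref{west}, the terms of order $j\ge1$ in the expansion
of $w\circ a-a\circ w$ lie in $S(w\tau^l\ell^j\lxr^{1-j})\subset S(w)$.
Likewise, $\partial_tw-(\partial_t\log w)\circ w$ lies in
$S(w\tau^{-1}\ell\lxr^{-1})\subset S(w)$. Compose these errors with a parametrix
of $\Op(w)$, or with its inverse if it is a Fourier multiplier.
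\end{proof}

\section{Symmetrizable-hyperbolic systems}\label{systems}

We shall also need estimates backward in time. By the \emph{reversed
hypotheses} we mean \eqref{num} with $\ge$ in place of $\le$, together with
$-\sa(-G)\ge\limsup\nu(x_k,\xi_k)$ in place of \eqref{spec}. Since $\Re G$ is
uniformly bounded in the frame used in Lemma~\ref{limit}, they hold for all
sufficiently negative $\nu$ and $\delta$.

\subsection{The frozen system}

For fixed $(x,\xi)$ with $|\xi|\ge1$, let $Y(t',t)$ be the fundamental matrix:
$\partial_{t'}Y=a(t',x,\xi)Y$, $Y(t,t)=1$. By \eqref{aform}, $M_0Y$ solves a
system whose matrix is skew-Hermitian up to $O(\tau^{-1})$. Thus
\begin{equation}\label{crude}
 \|Y(t',t)^{\pm1}\|\lesssim\bigl(\tau(t')/\tau(t)\bigr)^C,\qquad t\le t'.
\end{equation}

Let $\hat A_0^\flat$ be the Taylor polynomial of $\hat A_0$ in $t$ at $t=0$ of
degree $2l+2+m=1/(\beta\theta)$. It is Hermitian. Put
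\[
 H^\flat=l^{-1}t^{l+1}|\xi|\,M_0(0)^{-1}\hat A_0^\flat M_0(0),\qquad
 R^\flat=(1-i\ad H^\flat)^{-1}.
\]
For $t\le|\xi|^{-\beta\theta}$, both $|\xi|(\hat A_0-\hat A_0^\flat)$ and
$M_0(t)-M_0(0)$ are $O(t)$. Apply the resolvent identity to the two Hermitian
matrices and then conjugate back. This gives
\begin{equation}\label{flat}
 \|R-R^\flat\|\lesssim t\qquad\text{for }t\le|\xi|^{-\beta\theta}.
\end{equation}
The real and imaginary parts of the entries of $R^\flat$ are uniformly bounded
rational functions of $t\in\R$, with degrees bounded independently of
$(x,\xi)$. Each has a bounded number of intervals of monotonicity. Hence, for
every interval $I$,
\begin{equation}\label{BV}
 \int_I\|\partial_tR^\flat\|\,dt\le
 C\sup_{t,t'\in I}\|R^\flat(t)-R^\flat(t')\|\le C',
\end{equation}
uniformly in $(x,\xi)$. The next lemma is proved in Appendix~\ref{A1}.

\begin{lemma}\label{aver}
There is a $C_0$ with the following property. For every stationary sequence and
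every $L>1$, all limit points of $\|Y(Lt_k,t_k;x_k,\xi_k)^{\pm1}\|$ lie between
$C_0^{-1}\|L^{\pm lG}\|$ and $C_0\|L^{\pm lG}\|$.
\end{lemma}

\begin{proposition}\label{ode}
Assume \eqref{spec}, and let $\ve>0$ and $\rho'\in(\theta,1)$. Then, for large
$|\xi|$ and $0\le t\le t'\le|\xi|^{-\beta\rho'}$,
\[
 \|Y(t',t)\|\le C\bigl(\tau(t')/\tau(t)\bigr)^{l(\nu(x,\xi)+\ve)} .
\]
Under the reversed hypotheses,
$\|Y(t',t)^{-1}\|\le C(\tau(t')/\tau(t))^{-l(\nu(x,\xi)-\ve)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{limit}~(b), we can fix $L>1$ such that
$C_0\|L^{lG}\|\le\frac12L^{l(\sa(G)+\ve)}$ for all limit matrices. We claim that
there is an $\eta\in(0,1)$ for which
\begin{equation}\label{good}
 |\xi|\ge\eta^{-1},\quad t^{l+1}|\xi|\ge\eta^{-1},\quad
 t\le|\xi|^{-\beta\rho'},\quad
 \int_t^{t/\eta}\|\partial_tR^\flat\|\le\eta
\end{equation}
implies $\|Y(Lt,t)\|\le L^{l(\nu(x,\xi)+\ve)}$. If not, choose a counterexample
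for each $\eta=1/k$. This sequence satisfies (i), and it satisfies (ii) by
\eqref{flat}. A subsequence is then stationary, and Lemma~\ref{aver} and
\eqref{spec} give a contradiction.

Now remove from $[t,t']$ the times smaller than $(\eta|\xi|)^{-\beta}$. There
$\tau$ changes by a bounded factor, and on the remaining part $\tau$ is
comparable to the time. Cut that part into intervals $[L^jt_0,L^{j+1}t_0]$ and
one shorter interval. The intervals $[L^jt_0,L^jt_0/\eta]$ have bounded overlap.
So, by \eqref{BV}, the last condition in \eqref{good} fails for only a bounded
number of $j$, uniformly in $(x,\xi)$. Use \eqref{crude} on the exceptional
intervals and the claim on all others. The proof for $Y^{-1}$ is the same with
$-G$ in place of $G$.
\end{proof}

\subsection{Construction of the symmetrizer}

Write $\cL Q=\partial_tQ+Qa+a^*Q$, with pointwise products.

\begin{proposition}\label{symm}
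Assume \eqref{num} and \eqref{spec}, and let $\ve>0$. There is a Hermitian
$Q\in S(1)$, smooth in $t$, with $Q\gtrsim1$, $\cL Q\in S(\tau^{-1})$, and
\begin{gather}
 \cL Q\le\Bigl(\frac{2l(\nu+\ve)}{\tau}+\frac{2l(\delta-\nu)}{\tau_\rho}
 +C\Bigr)Q,\label{Q1}\\
 Q\circ a-Qa,\quad a^\dagger\circ Q-a^*Q\ \in\ S(1+\tau^{-1}\lxr^{d-\rho}).
 \label{Q2}
\end{gather}
Under the reversed hypotheses, the same holds with $\ge$, $-\ve$, $-C$ in place
of $\le$, $\ve$, $C$ in \eqref{Q1}.
\end{proposition}

\begin{proof}
It suffices to construct $Q$ for large $|\xi|$ and to join it to the identity
by a cutoff in $\xi$. Put
\[
 \omega=\partial_t\Bigl(\frac t\tau+\frac t{\tau_\rho}\Bigr)
 =\tau^{-1}r^{-\beta}+\lxr^{-\beta\rho}\tau_\rho^{-2}\in S(\tau^{-1}).
\]

(a) \emph{Late times.} Let $M=M_0-il(r+C_1)^{-1}M_1$, with $C_1$ so large that
$M^{-1}$ is bounded. We have $\partial_tM\in S(1+\omega)$ and
$t^l|\xi|(r+C_1)^{-1}-\tau^{-1}\in S(1+\omega)$. So \eqref{aform} gives, modulo
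$S(1+\omega)$,
\[
 (\partial_tM+Ma)M^{-1}=it^l|\xi|\hat A_0+\frac l\tau
 \bigl(M_0A_1M_0^{-1}+[M_1M_0^{-1},\hat A_0]\bigr)\big|_{t=0}.
\]
Therefore $\Qo=M^*M$ satisfies $\cL\Qo\in S(\tau^{-1})$ and
\begin{equation}\label{out}
 \cL\Qo\le\bigl(2l\delta\tau^{-1}+C(1+\omega)\bigr)\Qo .
\end{equation}
Moreover, $\Qo$ is bounded in $S^0_{1,0}$.

(b) \emph{Early times.} Let $t\le\lxr^{-\beta\rho}$. By \eqref{d},
\begin{equation}\label{zone}
 \tau^{l+1}\lesssim\lxr^{-\rho},\qquad \tau^{l+1+m}\lxr+1\lesssim\lxr^d .
\end{equation}
Apply Proposition~\ref{ode} with $\ve/2$ and some $\rho'\in(\theta,\rho)$, and
fix $L>1$ such that $L^{l\ve/2}$ exceeds the constant found there. For
$1\le u\le L$ define $t_u$ by $\tau(t_u)=u\tau(t)$. Then
$t_L\le|\xi|^{-\beta\rho'}$ for large $|\xi|$. Set
\[
 \Qi(t)=\int_1^Lu^{-2l(\nu+\ve)}\,Y(t_u,t)^*Y(t_u,t)\,\frac{du}u .
\]
By \eqref{crude}, $\Qi\asymp1$. Take $t'=t_u$ as the variable of integration
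and use $\partial_tY(t',t)=-Y(t',t)a(t)$. The result is
\begin{equation}\label{in}
 \cL\Qi-\frac{2l(\nu+\ve)}\tau\Qi
 =\frac1\tau\Bigl(L^{-2l(\nu+\ve)}Y(t_L,t)^*Y(t_L,t)-1\Bigr)\le0 .
\end{equation}

As a function of $u$, the matrix $Y(t_u,t)$ solves $\partial_uY=\tilde aY$ with
$\tilde a=\tau(t)\,a(t_u,x,\xi)$. We have
$|\partial_\xi^\kappa t_u|\lesssim\tau\lxr^{-|\kappa|}$. So \eqref{aest} and
\eqref{zone} show that
\[
 |\partial_x^\alpha\partial_\xi^\kappa\tilde a|\lesssim
 \lxr^{d|\alpha|-\rho|\kappa|}\qquad\text{for }|\alpha|+|\kappa|\ge1 .
\]
Differentiate the equation and apply Duhamel's formula, in which the
undifferentiated $\tilde a$ enters only through the bounded propagator. By
induction, $Y(t_u,t)\in S(1)$ in this region. Thus $\Qi\in S(1)$ and, by
\eqref{in}, $\cL\Qi\in S(\tau^{-1})$ there.

(c) \emph{Patching.} Let $\psi=\chi(t\lxr^{\beta\rho})$ and
\[
 Q=e^{-C_2(t/\tau+t/\tau_\rho)}\bigl((1-\psi)\Qi+\psi\Qo\bigr).
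\]
The scalar factors are bounded in $S^0_{1,0}$. We have
$|\partial_t\psi|\lesssim\omega$. Furthermore, $\tau_\rho^{-1}\le2\omega$ on the
support of $1-\psi$, and $0\le\tau^{-1}-\tau_\rho^{-1}\le3\omega$ on the support
of $\psi$. For large $C_2$, \eqref{out} and \eqref{in} therefore give
\eqref{Q1}.

It remains to check \eqref{Q2}. By \eqref{aest}, both $a^\dagger-a^*$ and the
contribution of $\psi\Qo$ lie in $S(\tau^l)$. Let $Q'$ be the part of $Q$
containing $\Qi$. On its support \eqref{zone} holds, so for $|\alpha|\ge1$
\[
 \partial_\xi^\alpha Q'\,\partial_x^\alpha a\in
 S(\lxr^{-\rho}\tau^{-1}\lxr^d),\qquad
 \partial_\xi^\alpha a^*\,\partial_x^\alpha Q'\in
 S(\tau^{-1}\lxr^{-\rho}\lxr^{d}).
\]
These are the terms of the two expansions, and \eqref{Q2} follows.

Under the reversed hypotheses, replace $\ve$ and $C_2$ by $-\ve$ and $-C_2$.
The inequalities in \eqref{out} (with $-C$) and \eqref{in} are then reversed,
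and the rest is unchanged.
\end{proof}

\subsection{Proof of Theorems \ref{energy} and \ref{main} (a), (b)}

There are four steps.

\medskip\noindent
\textbf{First step (The energy inequality).}
\emph{Conditions \eqref{num} and \eqref{spec} imply \eqref{EI}. Under the
reversed hypotheses, \eqref{EI} holds for $t'\le t$ with
$w=w_{s,\nu-\ve,\delta-\ve}$.}

\begin{proof}
Take $Q$ from Proposition~\ref{symm} with $\ve/2$. Let $F=(D_t-A)U$ and
$V=\Op(w)U$. By Lemma~\ref{conj},
\[
 \partial_tV=\Op(b)V+f,\qquad f=i\Op(w)F+\mathcal RU .
\]
Put $\mathcal E=\Re(\Op(Q)V,V)+C_3\|V\|^2_{H^{-1}}$. Lemma~\ref{calc}~(c),
applied to $Q$ minus a small constant, shows that $\mathcal E\asymp\|V\|^2$ for
large $C_3$. By \eqref{Q2},
\[
 p:=\partial_tQ+Q\circ b+b^\dagger\circ Q=\cL Q+2(\partial_t\log w)Q
 \mod S(1+\tau^{-1}\lxr^{d-\rho}).
\]
Since $\partial_t\log w=-l(\nu+\ve)/\tau-l(\delta-\nu)/\tau_\rho$, we get
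$p\in S(\tau^{-1})$ and, from \eqref{Q1},
\[
 \Re p\le-l\ve\tau^{-1}Q+C+C\tau^{-1}\lxr^{d-\rho}\le C'-c'\tau^{-1}
\]
with $c'>0$. Apply Lemma~\ref{calc}~(c) to $C'-p$. The derivative of
$\|V\|_{H^{-1}}^2$ is $O(\|V\|^2+\|V\|\|f\|)$ because $b\in S(\lxr)$.
Altogether,
$\partial_t\mathcal E\le C\mathcal E+C\mathcal E^{1/2}\|f\|$, whence
\[
 \|V(t')\|\lesssim\|V(t)\|+\int_t^{t'}\|f\|\,dt'' .
\]
For constant exponents $\mathcal R=0$, and \eqref{EI} is proved. Large
constants $\nu=\delta$ satisfy the hypotheses. Hence there is a $J_0$ such that,
for all $s'\in\R$,
\begin{equation}\label{finite}
 \|U(t')\|_{H^{s'-J_0}}\lesssim\|U(t)\|_{H^{s'}}
 +\Bigl|\int_t^{t'}\|F\|_{H^{s'}}\,dt''\Bigr| .
\end{equation}
For variable exponents, \eqref{finite} with $s'=-J$ controls both $\mathcal RU$
and the low-order part of $\|U(t')\|_{w(t')}$. This proves \eqref{EI}.

Under the reversed hypotheses we find $\Re p\ge c'\tau^{-1}-C'$ and integrate
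backward. In particular, \eqref{finite} also holds for $t'\le t$.
\end{proof}

\noindent
\textbf{Second step (Existence and uniqueness).}
\emph{For $F\in C^\infty([0,T],H^\infty)$ and data in $H^\infty$ at any time in
$[0,T]$, there is a solution in $C^\infty([0,T],H^\infty)$. Solutions are
unique in $L^2((0,T),H^{s'})$ for every $s'$.}

\begin{proof}
The symbol $A^\dagger$ is again of the form \eqref{formA}, with $A_0^*$ and
$-A_1^*$, and it is symmetrized by $(M_0^*)^{-1}$. So \eqref{finite} holds in
both time directions for the system and for its adjoint. The usual duality
argument \cite[\S23.1]{Ho} applies, the fixed loss $J_0$ being immaterial.
\end{proof}

\noindent
\textbf{Third step (The estimate in $H^{s,\gamma;\lambda}$).}
\emph{Parts \textup{(a)} and \textup{(b)} of Theorem~\ref{main} hold.}

\begin{proof}
By the second step, density, and interpolation, it suffices to prove \eqref{EE}
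for smooth solutions and integer $s$. For small $\ve_1>0$ define
\[
 \tilde\delta=\tfrac12\Bigl(\delta+\gamma+\sqrt{(\delta-\gamma)^2+\ve_1^2}\Bigr)
 +\ve_1,\qquad
 \tilde\nu=\frac{\gamma-\rho\tilde\delta}{1-\rho}.
\]
Then $\ve_1\le\tilde\delta-\max\{\delta,\gamma\}\le2\ve_1$ and
$\tilde\nu\le\gamma\le\tilde\delta$. If $\ve_1$ and $\rho-\theta$ are small,
then $\tilde\nu\ge\nu+\ve_1$. Indeed, where $\gamma\le\delta$ this follows from
\eqref{mean}. Where $\gamma\ge\delta$ we have $\tilde\nu=\gamma-O(\ve_1)$, and
$\gamma\ge\nu+\ve$ by \eqref{mean} and $\nu\le\delta$. Thus \eqref{EI} holds for
both
\[
 w=w_{s,\tilde\nu,\tilde\delta}\qquad\text{and}\qquad
 w'=w_{s,\tilde\delta,\tilde\delta}=\lxr^s\tau^{-l\tilde\delta}.
\]
We have $w(0)=v_0(0)$. Since $\tau_\rho\lesssim\tau^\rho$, we also have
$v_0\lesssim w$. For $F=0$, it follows that
\[
 \sup_t\|U(t)\|_{v_0(t)}\lesssim\|U_0\|_{H^{s+\beta l\gamma(x)}} .
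\]
In case (b), $q=\sup l(\tilde\delta-\gamma)<1/2$ for small $\ve_1$, and
$v_0\lesssim w'\lesssim t^{-q}v_0$. For $U_0=0$, it follows that
\[
 \sup_t\|U(t)\|_{v_0(t)}\lesssim\int_0^Tt^{-q}\|F\|_{v_0(t)}\,dt
 \lesssim\|F\|_{H^{s,\gamma;\lambda}} .
\]
By linearity, the term $j=0$ of \eqref{norm} is under control. The others
follow by induction from
\[
 D_t^{j+1}U=\sum_{i\le j}\binom ji(D_t^iA)D_t^{j-i}U+D_t^jF,
\]
using \eqref{aest}, \eqref{map}, and the inequalities
$v_{j+1}\tau^{l-i}\lxr\le v_{j-i}$ and $v_{j+1}\le v_j$.
\end{proof}

\noindent
\textbf{Fourth step (Necessity of the spectral condition).}
\emph{If \eqref{EI} holds for all $\ve$ and $\rho$, then \eqref{spec} holds.}

\begin{proof}
Take a stationary sequence with $t_k\le|\xi_k|^{-\beta\rho'}$, and choose
$\theta<\rho<\rho'<1$. We may assume that $\nu(x_k,\xi_k)$ converges to its
lower limit $\nu_\infty$. Let $h_k=|\xi_k|^{-\theta}$ and
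\[
 T_k\varphi(x)=h_k^{-n/2}\varphi\bigl((x-x_k)/h_k\bigr)e^{ix\cdot\xi_k}.
\]
If $\varphi_k$ is bounded in the Schwartz space $\mathcal S$, then
\begin{equation}\label{packet}
 \|T_k\varphi_k\|_{w(t)}=w(t,x_k,\xi_k)\bigl(\|\varphi_k\|+o(1)\bigr).
\end{equation}
To see this, let $e>0$ be small and let $\zeta_k$, bounded in $S(1)$, be a
cutoff to the set $|x-x_k|\le|\xi_k|^{-e}$, $|\xi-\xi_k|\le|\xi_k|^{1-e}$. Then
$(1-\Op(\zeta_k))T_k\varphi_k=O(|\xi_k|^{-\infty})$ in $H^\infty$. By
\eqref{west}, $w\circ\zeta_k/w(t,x_k,\xi_k)-\zeta_k\to0$ in $S(1)$.

Fix $L>1$ and a scalar $\varphi$ with $\|\varphi\|=1$ and
$\hat\varphi\in C_c^\infty$. For unit vectors $e_k$ put
\[
 U_k(t)=Y(t,t_k;x_k,\xi_k)\,e_k\,T_k\varphi,\qquad t_k\le t\le Lt_k .
\]
Consider $t\,a(t,x_k+h_ky,\xi_k+\eta/h_k)$ for $y\in\R^n$ and bounded $\eta$. By
\eqref{aest}, its $(y,\eta)$-derivatives of positive order are
\[
 O\bigl(h_kt^{l+1+m}|\xi_k|+h_k+t^{l+1}/h_k\bigr)=o(1),
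\]
because $1-\beta\theta(l+1+m)=\theta$ and $\rho'>\theta$. Hence
$t(D_t-A)U_k=T_k\varphi_k(t)$, where $\varphi_k(t)\to0$ in $\mathcal S$,
uniformly in $t$. At $(x_k,\xi_k)$ we have
$w(t_k)/w(Lt_k)\to L^{l(\nu_\infty+\ve)}$. Now \eqref{EI}, \eqref{packet}, and
Lemma~\ref{aver} give
\[
 \|L^{lG}\|\le C_0C\,L^{l(\nu_\infty+\ve)},
\]
with $C$ independent of $L$. Letting $L\to\infty$ and then $\ve\to0$ yields
$\sa(G)\le\nu_\infty$.
\end{proof}

\section{Applications}\label{appl}

\subsection{A conical crossing}\label{cone}

We prove Theorem~\ref{main}~(c). The symbol \eqref{dirac} is of the form
\eqref{formA}, with $A_2=(1-\chi(\Lambda\lxr))t^l|\xi|A_0$. Here $A_0$ is
Hermitian and $\Re A_1=c\sigma_3$. So \eqref{num} holds with $\delta=c$, and its
reverse holds with $\delta=-c$.

No other symmetrizer does better. Indeed, $M_0^*M_0$ must commute with $A_0$. By
continuity it commutes with both $\sigma_1$ and $\sigma_2$ at $x_1=\xi_1=0$, so
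it is scalar there. Since $A_0=0$ at these points, \eqref{num} gives
$\delta\ge c$.

Along a stationary sequence,
$H(ut_k)=u^{l+1}(p_k\sigma_1+u^mq_k\sigma_2)$ with real $p_k$, $q_k$. If there is
only one projection in (iii), then $(p_k,q_k)$ converges, and (ii) forces the
limit to vanish. So we may take $G=A_1$, which is nilpotent. If there are two
projections, they are $P_\pm=\frac12(1\pm(e_1\sigma_1+e_2\sigma_2))$ with real
$e_j$, and $\operatorname{tr}(P_\pm A_1)=\pm ice_1$. In both cases $G$ has
purely imaginary spectrum. Thus $\nu=0$ satisfies \eqref{spec} and its reverse.

For the lower bounds, take the Fourier transform in $x_2$, with dual variable
$\eta\in[k,k+1]$ and $k$ large. Put $t_k=C_1k^{-\beta\theta}$. For $t\ge t_k$ we
have $\chi(\Lambda\lxr)=1$ and $b=b(t):=t^m\eta\ge1$. The homogeneous system
becomes
\[
 t\partial_tU=(it^{l+1}\cD_b+lA_1)U,\qquad
 \cD_b=\begin{pmatrix}0&iZ^*\\-iZ&0\end{pmatrix},\qquad
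 Z=\partial_{x_1}+b\tanh x_1 .
\]
Let $W(t,t_0)$ be its propagator on $L^2(\R)^2$. We have
\begin{equation}\label{square}
 \cD_b^2=\operatorname{diag}(Z^*Z,ZZ^*)
 =-\partial_{x_1}^2+b^2\tanh^2x_1-b(1-\tanh^2x_1)\sigma_3 .
\end{equation}
Thus $ZZ^*\ge b$, and $Z^*Z$ has the same nonzero spectrum. The kernel of
$\cD_b$ is spanned by the real unit vector $\varphi_b=c_b(\cosh^{-b}x_1,0)$, and
$\|\cD_b^{-1}\|\le b^{-1/2}$ on $\varphi_b^\perp$. Since
$\log\cosh x_1\asymp\min\{x_1^2,|x_1|\}$, each moment of $b\log\cosh x_1$ with
respect to $|\varphi_b|^2dx_1$ is bounded for $b\ge1$. It follows that
\begin{equation}\label{phi}
 \|\partial_{x_1}^i(b\partial_b)^j\varphi_b\|\le C_{ij}b^i .
\end{equation}

\begin{lemma}\label{mode}
If $C_1$ is large, then for large $k$ and $t_k\le t_0\le t\le T$,
\[
 \bigl\|(t/t_0)^{-lc}W(t,t_0)\varphi_{b(t_0)}-\varphi_{b(t)}\bigr\|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
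Let $P=t\partial_t-l(A_1-c)$. The operator $(t/t_0)^{-lc}W(t,t_0)$ propagates
solutions of $(P-it^{l+1}\cD_b)V=0$. It is a contraction since $\Re A_1\le c$.
The function $f=P\varphi_b=mb\partial_b\varphi_b-ilc\sigma_1\varphi_b$ is
orthogonal to $\varphi_b$, and $f$ and $t\partial_tf$ are bounded by
\eqref{phi}.

Let $v=\cD_b^{-1}f\in\varphi_b^\perp$. Then $\|v\|\lesssim b^{-1/2}$, and
\eqref{square} gives $\|b\tanh(x_1)v\|^2\le\|f\|^2+b\|v\|^2\lesssim1$.
Differentiation yields
\[
 \cD_b\,t\partial_tv=t\partial_tf+mb\tanh(x_1)\sigma_2v,\qquad
 (t\partial_tv,\varphi_b)=-(v,t\partial_t\varphi_b),
\]
so $\|t\partial_tv\|\lesssim b^{-1/2}$ too. For $\psi=-it^{-l-1}v$ we obtain
\[
 (P-it^{l+1}\cD_b)(\varphi_b+\psi)=P\psi,\qquad
 \|\psi\|+\|P\psi\|\lesssim(t^{2l+2+m}\eta)^{-1/2}.
\]
The last expression and its integral against $dt/t$ over $[t_k,T]$ are
$O(C_1^{-1})$. Duhamel's formula completes the proof.
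\end{proof}

\emph{The condition $\gamma\ge\theta c$.} Let $U$ be the solution with $F=0$
whose partial Fourier transform at time $t_k$ is
$\varphi_{b(t_k)}1_{[k,k+1]}(\eta)$. By Lemma~\ref{mode},
\[
 \|U\|_{H^{s,\gamma;\lambda}}\gtrsim\|U\|_{L^2((T/2,T),H^s)}
 \gtrsim k^st_k^{-lc}\asymp k^{s+\beta l\theta c}.
\]
Apply the backward inequality from $t_k$ to $0$ with
\[
 w=\lxr^{s'}\tau^{l\ve}\tau_\rho^{lc},\qquad s'=s+\beta l(\gamma+\ve+\rho c).
\]
For $|\xi|\ge k$ we have $\tau_\rho(t_k)\lesssim t_k$, and
$\|U(t_k)\|_{H^{s'}}\lesssim k^{s'}$ by \eqref{phi}. Hence
\[
 \|U(0)\|_{H^{s+\beta l\gamma}}\lesssim k^{s'}t_k^{lc}
 \asymp k^{s+\beta l(\gamma+\ve+(\rho-\theta)c)} .
\]
So \eqref{EE} implies $\theta c\le\gamma+\ve+(\rho-\theta)c$. Let $\ve\to0$ and
$\rho\to\theta$.

\emph{The condition $\gamma\ge c-\frac1{2l}$.} Take $U_0=0$ and let the partial
Fourier transform of $iF$ be
$\zeta(t/t_k)\,t^{lc}\varphi_{b(t)}1_{[k,k+1]}(\eta)$, where
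$0\le\zeta\in C_c^\infty(1,2)$ and $\int\zeta=1$. On its support
$\tau\asymp t_k$, and a time derivative costs $t_k^{-1}\lesssim\tau^l\lxr$. By
\eqref{phi} and interpolation,
$\|F\|_{H^{s,\gamma;\lambda}}\lesssim k^st_k^{l(c-\gamma)+1/2}$. Duhamel's
formula and Lemma~\ref{mode} give $\|U(t)\|_{H^s}\gtrsim k^st_k$ for
$t\ge T/2$. As $t_k\to0$, \eqref{EE} forces $l(c-\gamma)\le1/2$. This completes
the proof of Theorem~\ref{main}. \qed

\subsection{Principal parts independent of $x$}

For these the numerical range drops out of the bound, with no assumption on the
multiplicities.

\begin{corollary}
Suppose that $\nabla_xA_0$ vanishes to infinite order at $t=0$ and that $\nu$
satisfies \eqref{spec} for every $m$. Then the conclusion of
Theorem~\ref{main}~\textup{(a)} holds whenever $\inf(\gamma-\nu)>0$.
\end{corollary}

\begin{proof}
Take a large constant for $\delta$, and then $m$ so large that \eqref{mean}
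holds.
\end{proof}

For example, let $n=3$, $|\xi|A_0=\sigma_1\xi_1+\sigma_2\xi_2$, and
$A_1=c(x)(\sigma_3+i\sigma_1)$ with $c$ real. As in Section~\ref{cone},
\eqref{num} requires $\delta\ge|c(x)|$ at $\xi_1=\xi_2=0$, while $\nu=0$ is
admissible. The bound $\beta l|c(x)|$ of \cite{DW} is thus replaced by an
arbitrarily small number.

\subsection{Roots of constant multiplicity}

The following lower bound is obtained by geometric optics in
Appendix~\ref{A2}. For simple roots it is the sharpness statement announced in
\cite[Example 5.5 (a)]{DW}; see \cite{DW2}.

\begin{proposition}\label{lower}
Suppose that $A_0$ has an eigenvalue $\mu$ of constant multiplicity near
$(0,x^0,\xi^0)$, with eigenprojection $\Pi$. Let $\sa_0$ be the largest real
part of an eigenvalue of $\Pi A_1$ on the range of $\Pi$ at that point. If
\eqref{EE} holds for $F=0$ and some $s\ge0$, then $\gamma(x^0)\ge\sa_0$.
\end{proposition}

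\begin{corollary}\label{const}
Let $A_0=\sum_j\mu_j\Pi_j$ have uniformly separated eigenvalues of constant
multiplicity. Put $G=\sum_j\Pi_jA_1\Pi_j$ and
$\gamma_*(x)=\max_{|\xi|=1}\sa(G(0,x,\xi))$. Then \eqref{EE} holds if
$\inf(\gamma-\gamma_*)>0$, and only if $\gamma\ge\gamma_*$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{lower}. For sufficiency, let $\delta=\gamma-\ve$
with $\ve=\frac12\inf(\gamma-\gamma_*)$, and put
\[
 \Sigma=\int_0^Le^{-2y\delta}e^{yG^*}M_0^*M_0e^{yG}\,dy .
\]
As $G$ commutes with $A_0$, the matrix $\Sigma A_0$ is Hermitian. For large
$L$, we have $\Re(\Sigma G)\le\delta\Sigma$ at $t=0$. So \eqref{num} holds with
the symmetrizer $\Sigma^{1/2}$ and
$M_1=\Sigma^{1/2}\sum_{i\ne j}(\mu_i-\mu_j)^{-1}\Pi_iA_1\Pi_j|_{t=0}$. Apply
Theorem~\ref{main} with $\nu=\delta$.
\end{proof}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma \ref{aver}}\label{A1}

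We use a perturbed test function, in the spirit of \textsc{Kurtz} \cite{Ku}.
Pass to a subsequence along which $M_0(0,x_k,\xi_k)$ converges, and conjugate
the $k$th frozen system by this matrix. This accounts for $C_0$ and lets us
assume $M_0(0,x_k,\xi_k)=1$. Then $H^\flat$, $K$, and the $P_j$ are Hermitian.

Use the variable $y=l\log(t/t_k)\in[0,l\log L]$. By \eqref{aform} and (i), the
matrix $Z_k=M_0(t)Y(t,t_k)M_0(t_k)^{-1}$ solves
\[
 Z_k'=\bigl(iH_k^\flat(y)+B+o(1)\bigr)Z_k,\qquad Z_k(0)=1,
\]
with $o(1)$ uniform in $y$. So $X_k=Z_kZ_k^*$ solves
\begin{equation}\label{heis}
 X_k'=i[H_k^\flat,X_k]+\cB_kX_k,\qquad X_k(0)=1,
\end{equation}
where $\cB_k\to\cB$ uniformly and $\cB X=BX+XB^*$. The propagators of
\eqref{heis} are uniformly bounded, since $\ad H_k^\flat$ is self-adjoint for
the Hilbert--Schmidt product. Let $R_k=(1-i\ad H_k^\flat)^{-1}$. By (ii),
\eqref{Rlim}, and \eqref{flat}, $R_k\to R_\infty$ uniformly in $y$. By
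\eqref{BV}, it follows that $R_k'\to0$ in $L^1$.

The matrix $X=e^{yG}e^{yG^*}$ satisfies $EX=X$ and $X'=i[K,X]+E\cB X$.
Consequently $\Phi=X-X'+\cB X$ satisfies $R_\infty\Phi=X$. Put
$\tilde X_k=R_k\Phi$. Then $\tilde X_k\to X$ uniformly, and
$i[H_k^\flat,\tilde X_k]=\tilde X_k-\Phi$. Hence
\[
 \tilde X_k'-i[H_k^\flat,\tilde X_k]-\cB_k\tilde X_k
 =R_k'\Phi+R_k\Phi'-\tilde X_k+\Phi-\cB_k\tilde X_k ,
\]
which converges in $L^1$ to $X'-X+\Phi-\cB X=0$. By Duhamel's formula,
$X_k-\tilde X_k\to0$. At $y=l\log L$ this says that
$Z_kZ_k^*\to L^{lG}(L^{lG})^*$. So $\|Z_k^{\pm1}\|\to\|L^{\pm lG}\|$, and the
same holds for $Y(Lt_k,t_k)$. \qed

\subsection{Proof of Proposition \ref{lower}}\label{A2}

Let $|\xi^0|=1$, let $\ve>0$ be small, and let $k\to\infty$. Constants in
exponents will not depend on $\ve$. Put $t_0=k^{-\beta(1-\ve)}$ and
$t_1=k^{-\ve}$. On $[t_0,t_1]$ we have $t+(t^{l+1}k)^{-1}\le2k^{-\ve}$. Near
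$(0,x^0)$, solve
\[
 \partial_t\phi=t^l|\nabla\phi|\,\mu(t,x,\nabla\phi),\qquad
 \phi(0,x)=x\cdot\xi^0 .
\]
Write $B=A_1(x,\xi^0)$ and $\Pi_0=\Pi(0,x,\xi^0)$. Evaluate $\Pi$ and
$\mathcal N=|\nabla\phi|(A_0-\mu)$ at $(t,x,\nabla\phi)$, so that
$\Pi=\Pi_0+O(t)$. Choose a closed ball around $x^0$ on which
$\gamma<\gamma(x^0)+\ve$ and on which the eigenvalues of $\Pi_0B$ on the range
of $\Pi_0$ have real part less than $\sa_0+\ve$. Let $\cX$ be the space of
$k$-dependent amplitudes on $[t_0,t_1]$, supported in this ball, with
\[
 (t\partial_t)^j\partial_x^\alpha v=O\bigl((t/t_0)^{l(\sa_0+\ve)}\bigr)
 \quad\text{for all }j,\alpha .
\]
For $v\in\cX$ and any $J$, the expansion of a pseudodifferential operator on an
oscillating function \cite[Chap.~VIII]{Ta} gives
\[
 t(\partial_t-\Op(a))(e^{ik\phi}v)=e^{ik\phi}(Pv+k^{-\ve}\tilde v)+O(k^{-J})
 \quad\text{in }H^J,
\]
where $\tilde v\in\cX$ and $P=-it^{l+1}k\,\mathcal N+t\partial_t-lB$. Indeed,
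$tA_2=O(t+r^{-1})$, and the terms containing $\xi$-derivatives of $ta$ carry a
factor $O(t^{l+1})$.

Given $f\in\cX$, we solve $Pv=f$ modulo $k^{-\ve}\cX$ as follows. Let $v^0(x)$
be smooth, supported in the ball, with values in the range of $\Pi_0$. The
solution of
\[
 (t\partial_t-l\Pi_0B)v'=\Pi_0f,\qquad v'(t_0)=v^0,
\]
lies in $\cX$ by the choice of the ball. The function
$g=(t\partial_t-lB)\Pi v'-f\in\cX$ satisfies $\Pi g\in t\cX$. As $\mathcal N$
vanishes on the range of $\Pi$ and is invertible on that of $1-\Pi$, we can take
\[
 v=\Pi v'+(it^{l+1}k)^{-1}\mathcal N^{-1}(1-\Pi)g .
\]

Start with $f=0$ and with $v^0(x^0)$ an eigenvector whose eigenvalue has real
part $\sa_0$. Then correct the errors finitely many times, with $v^0=0$. We
obtain an amplitude
\[
 v=(t/t_0)^{l\Pi_0B}v^0\mod k^{-\ve}\cX
\]
such that $e^{ik\phi}v$ solves the system up to $O(k^{-J})$ in $H^J$, with $J$
as large as we wish. Since $(t_1/t_0)^{l\ve}\le k^{\beta l\ve}=o(k^\ve)$, we have
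\[
 |v(t_1,x^0)|\gtrsim(t_1/t_0)^{l\sa_0},\qquad
 |\nabla v(t_1)|\lesssim k^\ve(t_1/t_0)^{l\sa_0}.
\]
Therefore $\|v(t_1)\|\gtrsim k^{\beta l\sa_0-C\ve}$.

Let $U$ be the exact solution that equals $e^{ik\phi}v$ at time $t_0$. By
\eqref{finite}, $\|U(t_1)\|_{H^s}\gtrsim k^{s+\beta l\sa_0-C\ve}$. Fix a large
constant $C_2$. The backward inequality with the weight $\lxr^s\tau^{lC_2}$
gives
\[
 \|U(t)\|_{H^s}\gtrsim t_1^{lC_2}\|U(t_1)\|_{H^s}
 \gtrsim k^{s+\beta l\sa_0-C\ve},\qquad T/2\le t\le T .
\]
The backward inequality from $t_0$ to $0$ with the weight
$\lxr^{s+\beta lC_2}\tau^{-l(\gamma-C_2)}$ gives
\[
 \|U(0)\|_{H^{s+\beta l\gamma(x)}}\lesssim k^{s+\beta l\gamma(x^0)+C\ve}.
\]
Thus \eqref{EE} implies $\sa_0\le\gamma(x^0)+C\ve$ for all small $\ve$. \qed

\end{document}
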